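\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,width=6in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\ep}{\varepsilon}

\title{When does a Cantor measure with a unit base admit a Fourier frame?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study Fourier frames for self-similar measures on the line whose base is an algebraic unit. If the base is a quadratic unit, we prove that no integer digit set gives a Fourier frame. For the other Pisot units, a frame can exist only below an explicit dimension. For large Salem numbers, and for typical units of every degree at least three, we find a necessary and sufficient condition in terms of the zeros of the mask polynomial.
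\end{abstract}
\maketitle

\section{Introduction}
A {\bf Fourier frame} is, informally, {\it a stable but possibly redundant way to expand functions on a fractal in exponentials}. It is what one looks for when there is no orthonormal basis of exponentials. Strichartz \cite{Str} asked whether the middle-third Cantor measure has one, and the problem of deciding which self-similar measures do has guided much of the later work. See \cite{DHW,DL,LW} for background.

We first fix the setting. Let $\beta>1$ be the base and let $\A\subset\Z$ be a digit set with $N\ge2$ elements and diameter $\Delta$. Let $\mu=\mu(\beta,\A)$ be the distribution of
$$
x=\sum_{i\ge1}\ep_i\beta^{-i},
$$
where the $\ep_i$ are independent and uniform in $\A$. Its similarity dimension is $\delta=\log N/\log\beta$. We always assume that there is {\bf no overlap}, meaning that $\mu$-almost every point has only one such expansion. This holds if $\beta>\Delta+1$. The restrictions are natural, since unequal weights \cite{DL} and overlaps \cite{WT} are known to prevent frames.

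Write $e(t)=e^{-2\pi it}$ and $\widehat{f\mu}(\xi)=\int f(x)e(\xi x)\,d\mu(x)$. A countable set $\Lambda\subset\R$ gives a Fourier frame if there are $0<A\le B<\infty$ with
\begin{equation}\label{frame}
A\|f\|^2\le\sum_{\lambda\in\Lambda}|\widehat{f\mu}(\lambda)|^2\le B\|f\|^2,\qquad f\in L^2(\mu).
\end{equation}
The {\bf mask} is $m(t)=\frac1N\sum_{a\in\A}e(at)$, and $\ZZ$ denotes its finite set of zeros in $\T=\R/\Z$. For two digits, the following is known.

\begin{theorem}\label{known}
Let $\A=\{0,1\}$ and $\beta>2$.
\begin{enumerate}
\item $\mu$ has an orthonormal basis of exponentials if and only if $\beta$ is an even integer \cite{JP,Dai}.
\item $\mu$ has no Fourier frame if $\beta$ is an odd integer \cite{DLT} or, more generally, if some power of $\beta$ is an odd integer \cite{FSW}.
\end{enumerate}
\end{theorem}

Part (2), due to de Dios Pont, Liehr and Taylor and to Fu, Song and Wang, answered Strichartz's question. Consecutive digits are treated in \cite{FW}.

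\subsection{Bases that are units}
Theorem \ref{known} says nothing about frames when no power of $\beta$ is an integer. We consider the case where $\beta$ is a {\bf unit}, that is, $\beta$ and $1/\beta$ are both algebraic integers. This includes the golden and silver means and all Salem numbers. To our knowledge, the frame problem for $\A=\{0,1\}$ has not been decided for any unit $\beta>2$.

Our use of a sparse set of digits echoes the work of Lai and Shi \cite{LS} on the fractal uncertainty principle, which develops an argument of Dyatlov and Jin \cite{DJ}. They show that an optimal bound on the Fourier matrices of a discrete Cantor set forces the mask to vanish in a rigid pattern, distributed over several scales. The mechanism is amplification: one defect is inserted at many widely separated digits, and the constant losses multiply.

We apply a similar amplification to \eqref{frame}. Here the defect is arithmetic. Suppose that $\beta^t+\beta^{-t}\in\Z$. Then the frequencies at which the mask of the $j$-th digit vanishes detect the digits $\ep_{j-t}$ and $\ep_{j+t}$ only through their difference. Repeating this loss along a sparse set of digits destroys every frame.

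\subsection{Main results}
Our first theorem settles the problem for quadratic units.

\begin{theorem}\label{main1}
If some power of $\beta$ is a quadratic unit, then $\mu(\beta,\A)$ has no Fourier frame, for any digit set $\A$.
\end{theorem}

In higher degree, the same method bounds the number of digits.

\begin{theorem}\label{main2}
Let $\beta$ be a unit with conjugates $\beta_1,\dots,\beta_d$, none of modulus one. Put
$$
M=\prod_{|\beta_k|>1}|\beta_k|,\qquad a=\min_{|\beta_k|>1}\log|\beta_k|,\qquad b=\min_{|\beta_k|<1}\log\frac1{|\beta_k|}.
$$
If $\mu(\beta,\A)$ has a Fourier frame, then
\begin{equation}\label{threshold}
\log N\le\log M-\frac{ab}{a+b}.
\end{equation}
For a Pisot unit this reads $\delta\le a/(a+b)$. In particular, $\delta\le2/3$ for a cubic Pisot unit with non-real conjugates.
\end{theorem}

These obstructions disappear when the conjugates have three very different sizes.

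\begin{definition}
Let $L=8\Delta+1$. A unit $\beta>2\Delta+1$ is {\bf spread} if it has conjugates $\gamma_+,\gamma_0,\gamma_-$ with
$$
|\gamma_+|\ge L\max(1,|\gamma_0|),\qquad|\gamma_-|\le L^{-1}\min(1,|\gamma_0|).
$$
\end{definition}

Every Salem number $\beta\ge L$ is spread. So is a typical unit of any degree $d\ge3$, in the sense of Example \ref{typical}.

\begin{theorem}\label{main3}
Let $\beta$ be a spread unit. Then the following are equivalent.
\begin{enumerate}
\item $\mu(\beta,\A)$ has a Fourier frame.
\item The only function $F:\A\to{\mathbb C}$ with $\sum_{a\in\A}F(a)e(a\alpha)=0$ for all $\alpha\in\ZZ\cup\{0\}$ is $F=0$.
\end{enumerate}
\end{theorem}

Condition (2) holds for consecutive digits, by the Vandermonde determinant.

\begin{example}
Let $\A=\{0,1\}$. There is no Fourier frame for $\beta=1+\sqrt2$, $(3+\sqrt5)/2$ or $2+\sqrt3$. There is none for the real root $2.205\ldots$ of $x^3-2x^2-1$, because this is a Pisot unit below $2^{3/2}$ with non-real conjugates. On the other hand, there is a frame for every Salem number $\beta\ge9$, such as the largest root of $x^4-9x^3-9x+1$.
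\end{example}

\subsection{Overview of the paper}
Section \ref{sec2} derives a necessary condition for frames, valid for every base, and deduces Theorem \ref{main1}. Section \ref{sec3} obtains Theorem \ref{main2} from the same condition by counting algebraic integers. Section \ref{sec4} constructs the frames in Theorem \ref{main3}. Our results do not cover every unit, and Section \ref{sec5} describes what is left.

\section{Proof of Theorem \ref{main1}}\label{sec2}

Following \cite{DHW}, a positive Borel measure $\Gamma$ on $\R$ is a {\bf frame measure} if \eqref{frame} holds with the sum replaced by $\int|\widehat{f\mu}|^2d\Gamma$. The counting measure of a Fourier frame is an example. In this section and the next we assume only that $\mu$ has a frame measure $\Gamma$, with bounds $A$ and $B$.

\subsection{Limiting measures}
Let $G$ be the compact group of all $\theta=(\theta_i)\in\T^\Z$ such that $\sum c_i\theta_i=0$ for every finitely supported integer sequence with $\sum c_i\beta^{-i}=0$. For a finite set $S\subset\Z$ and a function $F$ on $\A^S$, put
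$$
\widehat F(\theta)=\E\big[F(\ep)e(\ep\cdot\theta)\big],\qquad\|F\|^2=\E|F(\ep)|^2.
$$
Here $\ep$ is uniform in $\A^S$ and $\ep\cdot\theta=\sum_{i\in S}\ep_i\theta_i$.

\begin{lemma}\label{limit}
There are finite positive measures $\sigma_S$ on $G$, indexed by the finite sets $S\subset\Z$, such that
\begin{enumerate}
\item[(i)] $A\|F\|^2\le\int|\widehat F|^2d\sigma_S\le B\|F\|^2$ for every $F$ on $\A^S$;
\item[(ii)] $d\sigma_S=\prod_{i\in S'\setminus S}|m(\theta_i)|^2\,d\sigma_{S'}$ whenever $S\subset S'$;
\item[(iii)] $\sigma_\emptyset$ is a point mass at $0$, of size at most $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta^n(\xi)=(\xi\beta^{-n-i})_{i\in\Z}\in G$. Take $n$ so large that $n+S\subset\{1,2,\dots\}$, and let $\sigma_S^n$ be the image under $\theta^n$ of the measure
$$
\prod_{i\ge1,\ i\notin n+S}|m(\xi\beta^{-i})|^2\,d\Gamma(\xi).
$$
Since there is no overlap, $f=F((\ep_{n+i})_{i\in S})$ is an element of $L^2(\mu)$ of norm $\|F\|$. By independence,
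$$
\widehat{f\mu}(\xi)=\widehat F(\theta^n(\xi))\prod_{i\ge1,\ i\notin n+S}m(\xi\beta^{-i}).
$$
Hence the measures $\sigma_S^n$ satisfy (i), and they satisfy (ii) by definition. If $F$ is the indicator of one word, then $|\widehat F|=\|F\|^2=N^{-|S|}$, so
\begin{equation}\label{mass}
AN^{|S|}\le\sigma_S^n(G)\le BN^{|S|}.
\end{equation}
A diagonal argument gives a subsequence along which $\sigma_S^n$ converges weakly for every $S$. The limits $\sigma_S$ inherit (i), (ii) and \eqref{mass}.

Finally, $\sigma_\emptyset^n$ is the image of the fixed measure $|\widehat\mu|^2d\Gamma$, whose mass is at most $B$. Since $\theta^n(\xi)\to0$ for each $\xi$, dominated convergence gives (iii).
\end{proof}

By (ii) and (iii), the restriction of $\sigma_S$ to the set where $\prod_{i\in S}m(\theta_i)\neq0$ equals $\sigma_\emptyset$. Therefore
\begin{equation}\label{zeros}
\sigma_S\ \mbox{ is carried by }\ \{0\}\cup\bigcup_{j\in S}\{\theta_j\in\ZZ\},\qquad\sigma_S\{0\}\le B.
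\end{equation}
Weighting a frame by $|\widehat\mu|^2$ and testing it on deep digits is the idea behind \cite{DLT,FSW}. In our notation, the case of odd $\beta$ and $\A=\{0,1\}$ runs as follows. If $\theta_0=1/2$, then $\theta_{-1}=1/2$ and $m(\theta_{-1})=0$. By (ii), $\sigma_{\{0\}}$ is then carried by $0$ alone, which contradicts (i). For a unit base we need many digits at once.

\subsection{Recovering digits modulo one}
For $j\in S\subset S'$ and $\ep$ uniform in $\A^{S'}$, define
$$
Y=\sum_{i\in S'}\ep_i\beta^{j-i},\qquad
\kappa(S,S',j)=\sum_{w\in\A^S}\E\Big[\Prob\big(\ep|_S=w\mid Y\bmod1\big)^2\Big].
$$
Thus $\kappa$ is the probability of guessing $\ep|_S$ correctly, by sampling from its conditional distribution given $Y\bmod 1$.

\begin{proposition}\label{guess}
Let $S\subset\Z$ be finite, and choose a finite set $S_j\supset S$ for each $j\in S$. Then
$$
A\le BN^{-|S|}+B|\ZZ|\sum_{j\in S}\kappa(S,S_j,j).
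$$
\end{proposition}

\begin{proof}
Fix $j\in S$ and $\alpha\in\ZZ$, and write $S'=S_j$. Let $\theta\in G$ with $\theta_j=\alpha$. If two words $\ep,\ep'\in\A^{S'}$ satisfy $Y(\ep)-Y(\ep')=k\in\Z$, then
$$
\sum_{i\in S'}(\ep_i-\ep_i')\beta^{-i}-k\beta^{-j}=0.
$$
The definition of $G$ gives $\ep\cdot\theta-\ep'\cdot\theta=k\alpha$. So, with $u=e(\lfloor Y\rfloor\alpha)$, the function $\overline u\,e(\ep\cdot\theta)$ depends on $\ep$ only through $Y\bmod1$. Notice that $u$ does not depend on $\theta$.

For $w\in\A^S$, let $F$ be the indicator of $\{\ep|_S=w\}$ on $\A^{S'}$, and put
$$
F^*=\overline u\,\E[Fu\mid Y\bmod1].
$$
By the previous paragraph, $\widehat{F^*}=\widehat F$ on $\{\theta_j=\alpha\}$. Moreover,
$$
|\widehat F(\theta)|^2=N^{-2|S|}\prod_{i\in S'\setminus S}|m(\theta_i)|^2,\qquad
|F^*|\le\Prob(\ep|_S=w\mid Y\bmod1).
$$
Using Lemma \ref{limit}(ii), and then the upper bound in (i) for $F^*$, we get
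$$
N^{-2|S|}\sigma_S\{\theta_j=\alpha\}=\int_{\{\theta_j=\alpha\}}|\widehat{F^*}|^2d\sigma_{S'}\le B\,\E\Big[\Prob(\ep|_S=w\mid Y\bmod1)^2\Big].
$$
Summing over the $N^{|S|}$ words $w$ gives
$$
\sigma_S\{\theta_j=\alpha\}\le BN^{|S|}\kappa(S,S_j,j).
$$
The proposition now follows from \eqref{zeros} and the lower bound in \eqref{mass}.
\end{proof}

\subsection{Completion of the proof}
The square of a quadratic unit has norm $1$. Hence there is $s\ge1$ such that $\beta^{t}+\beta^{-t}\in\Z$ for every $t\in s\Z$. We take the sparse set
$$
S=\{2s,4s,\dots,2^rs\},\qquad S_j=S\cup(2j-S).
$$
As $S$ contains no three-term arithmetic progression, the mirror images $2j-i$ of the points $i\in S\setminus\{j\}$ are distinct and lie outside $S$. Since $\beta^{i-j}\equiv-\beta^{j-i}\pmod1$ and the digits are integers,
$$
Y\equiv\sum_{i\in S\setminus\{j\}}(\ep_i-\ep_{2j-i})\beta^{j-i}\pmod1.
$$
So $Y\bmod1$ is a function of the $r-1$ differences $\ep_i-\ep_{2j-i}$. By Jensen's inequality, conditioning on these differences instead can only increase $\kappa$.

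The $r-1$ pairs of digits are independent, so we may treat them separately. A value $c\in\A-\A$ with $R_c$ representations occurs with probability $R_c/N^2$. Given that value, $\ep_i$ is uniform on $R_c$ digits. Each pair therefore contributes the factor
$$
q=\sum_{c\in\A-\A}\frac{R_c}{N^2}\cdot\frac1{R_c}=\frac{|\A-\A|}{N^2}\le\frac{N^2-N+1}{N^2}<1.
$$
Thus $\kappa(S,S_j,j)\le q^{r-1}$, and Proposition \ref{guess} gives
$$
A\le BN^{-r}+B|\ZZ|\,rq^{r-1}.
$$
Letting $r\to\infty$ yields $A=0$, a contradiction. \qed

\section{Units of higher degree}\label{sec3}

In higher degree there is no mirror symmetry. Instead we count the possible values of $Y\bmod1$ through their conjugates, in the manner of Garsia \cite{Gar}. Implied constants in this section depend only on $\beta$ and $\A$.

\subsection{Proof of Theorem \ref{main2}}
Suppose that \eqref{threshold} fails, so that
$$
\varrho:=N^{-1}Me^{-ab/(a+b)}<1.
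$$
Let $S=\{1,\dots,r\}$ and $j\in S$. We extend $S$ {\it on one side only} to an interval of integers $S_j=[j-u,j+v]$ with $|au-bv|\le a+b$. If $a(j-1)\le b(r-j)$, take $v=r-j$ and $u=\lceil bv/a\rceil$. Otherwise take $u=j-1$ and $v=\lceil au/b\rceil$. In both cases $u+v\ge r-1$.

\medskip
\noindent{\bf Counting the classes.} Since $\beta$ is a unit, $Y\in\Z[\beta]$. Its $k$-th conjugate is $O(E_k)$, where
$$
E_k=|\beta_k|^u\ \mbox{ if }|\beta_k|>1,\qquad E_k=|\beta_k|^{-v}\ \mbox{ if }|\beta_k|<1.
$$
We have $E_k\ge1$ and $\prod_kE_k=M^{u+v}$. The smallest of these numbers is
$$
E_{\min}=e^{\min(au,bv)}\gtrsim e^{(u+v)ab/(a+b)},
$$
because $(u+v)ab/(a+b)$ is a weighted average of $au$ and $bv$.

The ring $\Z[\beta]$ is a lattice under the Minkowski embedding. So only $O(M^{u+v})$ of its elements have $k$-th conjugate $O(E_k)$ for all $k$. Each value of $Y\bmod1$ accounts for at least $E_{\min}$ of them, namely the numbers $Y+l$ with $l\in\Z\cap[0,E_{\min}]$. Hence the number of values of $Y\bmod1$ is
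\begin{equation}\label{classes}
O\big(M^{u+v}/E_{\min}\big)=O\big((N\varrho)^{u+v}\big).
\end{equation}

\medskip
\noindent{\bf Counting the words in a class.} Fix $\ep|_S=w$ and a class $y\in\T$. Two completions of $w$ with $Y\equiv y$ have sums that differ by an integer
$$
k=\sum_{i\in S_j\setminus S}c_i\beta^{j-i},\qquad|c_i|\le\Delta.
$$
The exponents here all have the same sign. If they are negative, then $k=O(1)$. If they are positive, we again get $k=O(1)$ after replacing $\beta$ by a conjugate inside the unit disc. Since there is no overlap, different completions have different sums. So there are $O(1)$ completions, and
\begin{equation}\label{words}
\Prob(\ep|_S=w,\ Y\equiv y)=O(N^{-u-v}).
\end{equation}

\medskip
Combining \eqref{classes} and \eqref{words},
$$
\kappa(S,S_j,j)=\sum_y\sum_w\frac{\Prob(\ep|_S=w,\,Y\equiv y)^2}{\Prob(Y\equiv y)}
\le\sum_y\max_w\Prob(\ep|_S=w,\,Y\equiv y)\lesssim\varrho^{\,r-1}.
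$$
For large $r$ this contradicts Proposition \ref{guess}, which proves \eqref{threshold}.

For a Pisot unit we have $\log M=a=\log\beta$, so \eqref{threshold} becomes $\delta\le a/(a+b)$. If it is cubic with non-real conjugates, then $b=a/2$. \qed

\medskip
With two digits, this obstruction occurs in every sufficiently large degree.

\begin{example}
Let $P(z)=z^n(z-2)-1$. On the unit circle $|z^n(z-2)|\ge1$, with equality only at $z=1$, where $z^n(z-2)=-1$. So $z^n(z-2)-t$ has no zero on the circle for $0\le t\le1$, and $P$ has $n$ zeros inside it. The remaining zero $\beta\in(2,2+2^{-n})$ is thus a Pisot unit of degree $n+1$.

Since $P(1)=-2$ and $|P'|\le3n+1$ on the disc, every inner zero $z$ satisfies $|z-1|\ge2/(3n+1)$. Therefore
$$
|z|^{-2n}=|z-2|^2=2|z-1|^2+2-|z|^2\ge1+8(3n+1)^{-2}.
$$
Hence $b\ge cn^{-3}$ for an absolute constant $c>0$, whereas $\log\beta-\log2\le2^{-n}$. For large $n$, \eqref{threshold} fails and $\mu(\beta,\{0,1\})$ has no Fourier frame.
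\end{example}

\section{Proof of Theorem \ref{main3}}\label{sec4}

Suppose that (1) holds, and let $F$ be as in (2), viewed as a function on $\A^{\{0\}}$. By \eqref{zeros}, $\widehat F$ vanishes $\sigma_{\{0\}}$-almost everywhere. Lemma \ref{limit}(i) then gives $F=0$. Thus (1) implies (2), for every base.

For the converse we construct a frame measure and apply the following theorem, whose proof uses the solution of the Kadison--Singer problem.

\begin{theorem}[Freeman and Speegle \cite{FS}]\label{FSthm}
Let $\Psi$ be a bounded measurable map from a $\sigma$-finite measure space $(X,\Gamma)$ to a separable Hilbert space $H$. Suppose that $\int|\langle f,\Psi(t)\rangle|^2d\Gamma(t)$ is comparable to $\|f\|^2$ for $f\in H$. Then $(\Psi(t_n))_n$ is a frame for some sequence $(t_n)$ in $X$.
\end{theorem}

Exponentials have norm one in $L^2(\mu)$, so the upper frame bound limits how often a point $t_n$ is repeated. Deleting the repetitions leaves a Fourier frame.

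\subsection{Spread units}
We use the conjugates of $\beta$ only through the next lemma.

\begin{lemma}\label{free}
Let $\beta$ be spread, and let $(c_i)_{i\ne0}$ be a finitely supported integer sequence with $|c_i|\le2\Delta$. If $\sum_{i\ne0}c_i\beta^i\in\Z$, then all $c_i$ vanish.
\end{lemma}

\begin{proof}
Put $C=2\Delta$, so that $L=4C+1$. Suppose that the sum equals $k\in\Z$ and the sequence is not zero. The same identity holds at every conjugate. Let $r$ be the largest index with $c_r\ne0$, and let $-r'$ be the smallest.

At $\gamma_+$, the terms with $i<r$ have total size at most $\frac14|\gamma_+|^r$. So $|k|\ge\frac34|\gamma_+|^r>0$. If $r<0$, we would also have $|k|\le C/(|\gamma_+|-1)<1$, which is impossible. Hence $r\ge1$. In the same way, $r'\ge1$ and $|k|\ge\frac34|\gamma_-|^{-r'}$. Evaluating at $\gamma_0$ now gives
$$
|k|\le Cr\Big(\frac{|\gamma_+|}L\Big)^r+Cr'\Big(\frac1{L|\gamma_-|}\Big)^{r'}\le\frac{8C}{3L}|k|<|k|,
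$$
a contradiction.
\end{proof}

\begin{example}\label{typical}
Fix $d\ge3$, and let $x^d+a_1x^{d-1}+\cdots+a_{d-1}x\pm1\in\Z[x]$ be irreducible with $a_1<0$. Assume that $H^{9/10}\le|a_i|\le H$ for all $i$, where $H$ is large. This excludes only a proportion $O(H^{-1/10})$ of the coefficient vectors of height at most $H$.

By Rouch\'e's theorem, exactly one root $\beta$ lies outside $|x|=H^{1/5}$. It is real, and $\beta=-a_1+O(H^{1/5})$. Applying this to the reciprocal polynomial, exactly one root lies inside $|x|=H^{-1/5}$, and it is $O(H^{-9/10})$. The other $d-2$ roots lie between the two circles, so $\beta$ is spread.

Pisot units can also be spread. An example, for large $n$, is the reciprocal of the smallest root of $x(x-n)(x-n^2)-1$.
\end{example}

\subsection{Partial translations}
We identify $L^2(\mu)$ with the infinite tensor product of copies of $\ell^2(\A)$, one for each digit. Here $\A$ carries the normalized counting measure. Let $P$ be the projection of $\ell^2(\A)$ onto the constants, and put $P^\perp=I-P$. Let $\Pi_n$ be the projection of $L^2(\mu)$ onto the functions of the first $n$ digits. For $c\in\A-\A$, define $\tau_c$ on $\ell^2(\A)$ by
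$$
\langle\tau_cF,F'\rangle=\frac1N\sum_{a-a'=c}F(a)\overline{F'(a')}.
$$
Then $\|\tau_c\|\le1$, $\tau_0=I$ and $\sum_c\tau_c=NP$. For $c\ne0$ we have $0\le\langle\tau_c1,1\rangle\le1-1/N$.

Put $g=1-2\Delta/(\beta-1)>0$. If two sequences with entries in $\A-\A$ first differ at the index $i$, then their sums $\sum c_l\beta^{-l}$ differ by at least $g\beta^{-i}$. In particular, each $y\in\R$ has at most one such expansion.

Choose a Schwartz function $\varphi\ge0$ such that $\psi(z)=\int\varphi(\xi)e(\xi z)\,d\xi$ is nonnegative and supported in $(-g,g)$. Normalize it so that $\iint\psi(x-x')\,d\mu(x)d\mu(x')=1$. For $y\in\R$, define $U_{n,y}$ on $L^2(\mu)$ by
$$
\langle U_{n,y}f,f'\rangle=N^n\iint\psi\big(\beta^n(x-x'-y)\big)f(x)\overline{f'(x')}\,d\mu(x)d\mu(x').
$$

\begin{lemma}\label{weak}
For each $y$, the operators $U_{n,y}$ are bounded uniformly in $n$ and converge in the weak operator topology. If $y=\sum_{i\ge1}c_i\beta^{-i}$ with $c_i\in\A-\A$ and only finitely many $c_i\ne0$, the limit is $\bigotimes_i\tau_{c_i}$. Otherwise the limit is $0$.
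\end{lemma}

\begin{proof}
The numbers with an expansion form a compact set, which contains every $x-x'$. If $y$ lies outside it, then $U_{n,y}=0$ for large $n$.

Now let $y=\sum c_i\beta^{-i}$. By the choice of $g$, the kernel vanishes unless the digits of $x$ and $x'$ satisfy $\ep_i-\ep_i'=c_i$ for all $i\le n$. Hence
$$
U_{n,y}=\tau_{c_1}\otimes\cdots\otimes\tau_{c_n}\otimes Q_n.
$$
Here $Q_n$ acts on the remaining digits and has kernel $\psi(x-x'-y_n)$, where $y_n=\sum_{i>n}c_i\beta^{n-i}$. It follows that $\|U_{n,y}\|\le\|\psi\|_\infty$.

It now suffices to test on functions of the first $n_0$ digits, for fixed $n_0$. The later digits contribute the factor
$$
\langle Q_n1,1\rangle\prod_{n_0<i\le n}\langle\tau_{c_i}1,1\rangle.
$$
This tends to $0$ if infinitely many $c_i$ are nonzero. If the expansion is finite, we may take $n_0$ beyond its last nonzero digit, and then the factor equals $1$.
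\end{proof}

\subsection{Using the zeros of one digit}
Define $V$ on $\ell^2(\A)$ by
$$
V=\sum_{\alpha\in\ZZ}\ \sum_{k\in\A-\A}e(k\alpha)\tau_k,\quad\mbox{so that}\quad
\langle VF,F\rangle=\frac1N\sum_{\alpha\in\ZZ}\Big|\sum_{a\in\A}F(a)e(a\alpha)\Big|^2.
$$
This positive operator annihilates the constants. By condition (2), there are $0<v_1\le v_2$ with
\begin{equation}\label{Vbound}
v_1P^\perp\le V\le v_2P^\perp.
\end{equation}
Put $\eta=N^{-2}$ and $p=(1-\eta)/(1+(N-1)\eta)<1$. For $1\le j\le t$, let $T_{j,t}$ be the tensor product that acts as
\begin{itemize}
\item $V$ on the digit $j$;
\item $P+pP^\perp$ on each digit $i$ with $j<i\le t$;
\item the identity on all other digits.
\end{itemize}
It commutes with every $\Pi_n$. For a finite positive measure $\Gamma$ on $\R$, let ${\bf S}_\Gamma$ be the positive operator with $\langle{\bf S}_\Gamma f,f\rangle=\int|\widehat{f\mu}|^2d\Gamma$. It has a continuous kernel, so it is compact.

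\begin{proposition}\label{approx}
Let $1\le j\le t$ and $\epsilon>0$. There are a finite positive measure $\Gamma$, an integer $t'\ge t$ and a convex combination $W$ of $\Pi_t,\dots,\Pi_{t'}$ such that
$$
\|{\bf S}_\Gamma-T_{j,t}W\|<\epsilon.
$$
\end{proposition}

\begin{proof}
Consider the Riesz product
$$
\rho(\xi)=\prod_{j<i\le t}\frac{1+\eta\sum_{c\in(\A-\A)\setminus\{0\}}e(-c\beta^{-i}\xi)}{1+(N-1)\eta}.
$$
It is nonnegative, because each inner sum is real and has fewer than $N^2$ terms. We place this weight on the zeros of the $j$-th mask:
$$
\Gamma_n=N^n\beta^{-n}\varphi(\beta^{-n}\xi)\,\rho(\xi)\cdot\beta^j\sum_{\alpha\in\ZZ}\sum_{l\in\Z}\delta_{\beta^j(l+\alpha)}.
$$
By Poisson summation,
$$
\beta^j\sum_{l\in\Z}\delta_{\beta^j(l+\alpha)}=\sum_{k\in\Z}e(k\alpha)\,e(-k\beta^{-j}\xi).
$$
Expanding $\rho$, we see that ${\bf S}_{\Gamma_n}$ is a linear combination of the operators $U_{n,y}$ with
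$$
y=k\beta^{-j}+\sum_{j<i\le t}c_i'\beta^{-i},\qquad k\in\Z,\quad c_i'\in\A-\A.
$$
The coefficients do not depend on $n$. Since $\psi$ and $\mu$ have compact support, only a fixed finite set of values of $k$ contributes.

Suppose that such a $y$ has a finite expansion $\sum c_i\beta^{-i}$ with $c_i\in\A-\A$. Put $c_i'=0$ for $i\notin(j,t]$. Then
$$
\sum_{i\ne j}(c_i-c_i')\beta^{j-i}=k-c_j\in\Z.
$$
Lemma \ref{free} gives $c_i=c_i'$ for all $i\ne j$, and hence $k=c_j$. By Lemma \ref{weak}, exactly the terms with $k\in\A-\A$ survive in the limit. They sum to a tensor product that acts as $V$ on the digit $j$, as
$$
\frac{I+\eta\sum_{c\ne0}\tau_c}{1+(N-1)\eta}=\frac{(1-\eta)I+\eta NP}{1+(N-1)\eta}=P+pP^\perp
$$
on each digit in $(j,t]$, and as the identity elsewhere. Thus ${\bf S}_{\Gamma_n}\to T_{j,t}$ in the weak operator topology.

The operators ${\bf S}_{\Gamma_n}-T_{j,t}\Pi_n$ are therefore compact, uniformly bounded, and tend to $0$ in the weak operator topology. The dual of the space of compact operators is the trace class, in which finite rank operators are dense. So they also tend to $0$ weakly in that Banach space. By Mazur's lemma, some finite convex combination of those with $n\ge t$ has norm less than $\epsilon$. We take the same combination of the $\Gamma_n$ for $\Gamma$, and of the $\Pi_n$ for $W$.
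\end{proof}

\subsection{Completion of the proof}
Let $v=\min(1,v_1)$ and $t_0'=0$. For $j=1,2,\dots$ in turn, apply Proposition \ref{approx} with
$$
t_j=\max(j,t_{j-1}'),\qquad\epsilon=2^{-j-1}v.
$$
This produces $\Gamma^{(j)}$, $t_j'$ and $W_j$. The sequence $(t_j')$ is nondecreasing and unbounded. We will show that
\begin{equation}\label{sum}
vI\le\Pi_0+\sum_{j\ge1}T_{j,t_j}W_j\le\Big(1+v_2+\frac{v_2}{1-p}\Big)I.
\end{equation}

For a finite set $S\subset\{1,2,\dots\}$, let $H_S$ be the range of the projection that acts as $P^\perp$ on the digits in $S$ and as $P$ on the others. These spaces form an orthogonal decomposition of $L^2(\mu)$, and every term in \eqref{sum} preserves them. On $H_\emptyset$ the operator in \eqref{sum} is the identity.

Let $S\ne\emptyset$ and $s=\max S$. On $H_S$, the $j$-th term vanishes unless $j\in S$ and $t_j'\ge s$. By \eqref{Vbound}, it is at most $v_2p^{|S\cap(j,t_j]|}$.

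For the upper bound, let $j_0$ be the least index with $t_{j_0}'\ge s$. Its term is at most $v_2$. For $j>j_0$ we have $t_j\ge s$, so $S\cap(j,t_j]$ consists of all the elements of $S$ above $j$. The exponents of $p$ are then distinct for different $j\in S$, and these terms sum to at most $v_2/(1-p)$.

For the lower bound we keep only the term $j=s$. Since $t_s\ge s$, the operator $W_s$ is the identity on $H_S$. As $S\cap(s,t_s]$ is empty, this term is at least $v_1$. This proves \eqref{sum}.

Finally, ${\bf S}_{\delta_0}=\Pi_0$, and the errors from Proposition \ref{approx} add up to at most $v/2$. Hence $\delta_0+\sum_j\Gamma^{(j)}$ is a $\sigma$-finite frame measure for $\mu$. Theorem \ref{FSthm} gives a Fourier frame. \qed

\section{Discussion and open problems}\label{sec5}

\subsection{The remaining units}
We have decided the frame problem for all quadratic units and all spread units, with any integer digit set, but not for all units. Both answers are governed by relations $\sum_{i\ne0}c_i\beta^i\in\Z$ with small coefficients. Quadratic units have an infinite family of them, and spread units have none.

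There are cases in between. For example, the real root of $x^3-nx^2-1$ satisfies $\beta-\beta^{-2}=n$, so the conclusion of Lemma \ref{free} fails. For $\A=\{0,1\}$ and $n\ge3$ it also satisfies \eqref{threshold}. None of our theorems applies to it, or to the Salem numbers between $2$ and $9$.

\begin{ques}
Let $\beta$ be a sufficiently large unit, no power of which is quadratic. Does $\mu(\beta,\{0,1\})$ have a Fourier frame? Is the bound $\delta\le2/3$ in Theorem \ref{main2} sharp?
\end{ques}

\subsection{Riesz bases}
By Theorem \ref{known}(1), the two-digit measures in Theorem \ref{main3} have no orthonormal basis of exponentials. Our construction gives no control on the redundancy of their frames.

\begin{ques}
Does $\mu(\beta,\{0,1\})$ have a Riesz basis of exponentials for some Salem number $\beta$?
\end{ques}

\end{document}
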